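\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\area}{area}
\numberwithin{equation}{section}

\title{A short proof of strong asymptotics in the normal matrix model with two insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the monic polynomials that are orthogonal in the plane for the weight $|z^2+a^2|^{2cN}e^{-N|z|^2}$, where $a^2\geq 2c$. Kieburg, Kuijlaars and Lahiry found their strong asymptotics outside the mother body, in the phase where this is an interval, from a vector equilibrium problem and a $3\times 3$ Riemann-Hilbert problem. We give a short proof that uses neither. It covers the same phase and the same region with the same error term, and it removes the assumption that $cN$ is an integer.

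The proof is an induction on the degree. A given point lies outside the droplet when the degree is a small multiple of $N$, and there the asymptotic formula follows from an $L^2$ estimate. A four-term recurrence then preserves the formula until the mother body reaches the point.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Planar orthogonal polynomials}

Let $a,c>0$ and let $N>0$ be a large real parameter. We put
\begin{equation}\label{inner}
\mathcal V(z)=|z|^2-2c\log|z^2+a^2|,\qquad
\langle p_1,p_2\rangle=\int_{\mathbb C}p_1\overline{p_2}\,e^{-N\mathcal V}dA,
\end{equation}
with $dA$ the area measure, and we write $P_n=P_{n,N}$ for the monic orthogonal polynomial of degree $n$. The weight is even, so $P_n$ has the parity of $n$.

The polynomial $P_n$ is the expected characteristic polynomial in the $n\times n$ normal matrix model with potential $N\mathcal V$. When $n/N\to t$, the eigenvalues are distributed according to the measure $\nu$ of mass $t$ that minimizes
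\begin{equation}\label{energy}
\iint\log\frac1{|z-s|}\,d\nu(z)\,d\nu(s)+\int\mathcal V\,d\nu .
\end{equation}
The support of $\nu$ is the \emph{droplet}. The zeros of $P_n$ gather on a thinner set inside the droplet, and their limiting distribution is called the \emph{mother body}.

Outside the droplet, Hedenmalm and Wennman \cite{HW21} obtained a full asymptotic expansion of $P_n$ for a large class of potentials. Other approaches are due to Hedenmalm \cite{H24} and to Giandinoto and Wennman \cite{GW26}. The expansion was recently shown to hold in a thin fixed collar inside the boundary as well \cite{H26}. These general results do not reach the mother body.

\subsection{Normal matrix model with insertions}

The potential \eqref{inner} describes two charges inserted at $\pm ia$. For one charge, the asymptotics in the whole plane were found by Balogh, Bertola, Lee and McLaughlin \cite{BBLM15} from a $2\times2$ Riemann-Hilbert problem. Lee and Yang \cite{LY23} treated several charges whose exponents stay bounded as $N\to\infty$.

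The case \eqref{inner} with $a^2\ge 2c$ was solved by Kieburg, Kuijlaars and Lahiry \cite{KKL24} in the phase $0<t<t^*$, in which the mother body lives on an interval $[-x_1,x_1]$. Their main result, \cite[Theorem 2.5]{KKL24}, says that the exterior formula remains valid everywhere off this interval. They start from the type I multiple orthogonality of \cite{BKP23}, which requires $cN$ to be an integer. They then solve a constrained vector equilibrium problem, study its spectral curve, and perform a steepest descent analysis of a $3\times 3$ Riemann-Hilbert problem with four Airy parametrices. We know of no other proof, and our aim is to give a simpler one.

\subsection{A four-term recurrence}

Our only algebraic input is the next lemma. That a rational $\partial\mathcal V-\bar z$ leads to a recurrence of finite order was observed by Teodorescu, Bettelheim, Agam, Zabrodin and Wiegmann \cite[Section 2.1]{TBAZW05}, who used it for formal semiclassical asymptotics.

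\begin{lemma}\label{lem:dependent}
Let $cN\geq1$ and $k\geq5$. Then the polynomials $zP_k-P_{k+1}$, $P_{k-1}$ and $zP_{k-2}$ are linearly dependent.
\end{lemma}

\begin{proof}
Put $W=z^2+a^2$ and let $p$ be a polynomial of degree at most $k-5$. The integral of $\partial\big(Wp\overline{P_j}e^{-N\mathcal V}\big)$ over the plane is zero, and so
\[
N\langle Wp,zP_j\rangle=\langle (Wp)'+cNW'p,P_j\rangle=0\qquad\text{for } j=k-2,\ k.
\]
Also $\langle Wp,P_{k\pm1}\rangle=0$. The three polynomials belong to the space of polynomials of degree at most $k-1$ with the parity of $k-1$. They are orthogonal to the subspace formed by the $Wp$ of this parity, which has codimension two.
\end{proof}

\section{Statement of results}

We assume $a^2\geq 2c>0$ throughout.

\subsection{The conformal map and the critical time}

For $0\leq q<1$ we define $u>0$ and $t$ by
\begin{equation}\label{ut}
2c=a^2u\,(1-q^2+2uq),\qquad t=a^2q\,(1-u^2+2uq),
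\end{equation}
and we set $\rho=a\sqrt q\,(1+uq)$ and $b=\dfrac{u+q}{1+uq}$.

\begin{lemma}\label{lem:param}
For $0<q<1$ we have $u<1$, $b<1$ and $dt/dq>0$. There is a unique $q^*\in(0,1)$ at which $b=9q$, and $b>9q$ for $q<q^*$.
\end{lemma}

\begin{proof}
The expression $u(1-q^2+2uq)$ increases with $u$ and exceeds $1\ge 2c/a^2$ at $u=1$. Hence $u<1$, and $1-b=(1-u)(1-q)/(1+uq)>0$. Differentiation of \eqref{ut} gives
\[
\frac{du}{dq}=-\frac{2u(u-q)}{1-q^2+4uq},\qquad
\frac1{a^2}\frac{dt}{dq}=1-u^2+4uq+\frac{4uq(u-q)^2}{1-q^2+4uq}>0.
\]
Finally, $b-9q$ has the sign of $u(1-9q^2)-8q$, which is positive at $q=0$ and negative for $q\geq1/3$. At a zero of this function we have $u>q$, so $du/dq<0$ and the function has negative derivative. Thus it has exactly one zero.
\end{proof}

We put $t^*=t(q^*)$ and regard $q,u,\rho,b$ as real analytic functions of $t\in(0,t^*)$. On this interval
\begin{equation}\label{range}
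0<9q<b<1,\qquad\text{and } q\to0 \text{ as } t\to0 .
\end{equation}
Consider the rational function
\begin{equation}\label{fdef}
f(w)=a\sqrt q\,w\left(1+u\,\frac{1+qw^2}{w^2+q}\right)=\rho w\,\frac{w^2+b}{w^2+q}.
\end{equation}
This is the map of \cite[Remark 2.4 and Lemma 5.6]{KKL24} in other parameters. Its derivative is
\begin{equation}\label{fprime}
f'(w)=\rho\,\frac{w^4-(b-3q)w^2+bq}{(w^2+q)^2}.
\end{equation}
As a quadratic in $w^2$, the numerator has discriminant $(b-q)(b-9q)$. So for $t<t^*$ there are four real critical points $\pm w_1,\pm w_2$ with $0<w_2<w_1$, and they merge in pairs at $t=t^*$. Note that $bq<w_1^4<b^2$. We write
\[
x_1=f(w_1),\qquad \Delta_t=[-x_1,x_1].
\]

\subsection{Droplet and mother body}

The objects in the asymptotic formula are described by the following theorem from \cite{KKL24}, which we prove anew along the way.

\begin{theorem}\label{thm:droplet}
Let $0<t<t^*$.
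\begin{enumerate}
\item[\rm(a)] The function $f$ maps $|w|>1$ conformally onto the complement of the droplet $\Omega_t$, and $\Delta_t$ lies in the interior of $\Omega_t$. The inverse map $F$ extends analytically to $\mathbb C\setminus\Delta_t$, where $F$ and $F'$ have no zeros.
\item[\rm(b)] There is a unique probability measure $\mu_1$ on $\Delta_t$ with
\begin{equation}\label{motherbody}
t\int\frac{d\mu_1(s)}{z-s}=\frac1\pi\int_{\Omega_t}\frac{dA(s)}{z-s},\qquad z\in\mathbb C\setminus\Omega_t .
\end{equation}
Its support contains $\pm x_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{KKL24} the quantities $t^*$, $x_1$ and $\mu_1$ first arise from a vector equilibrium problem. Theorem 2.3 and Remark 2.4 of that paper then describe them in terms of the droplet: $\mu_1$ satisfies \eqref{motherbody}, $x_1=f(w_1)$, and $t^*$ is the time at which the real critical points of the conformal map merge. As the droplet is unique, they are the same as ours. This only serves to compare the statements. No result of \cite{KKL24} enters our proofs.
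\end{remark}

\subsection{Strong asymptotics of the polynomials}

Let
\begin{equation}\label{gmu}
g(z)=\int\log(z-s)\,d\mu_1(s),
\end{equation}
and let $(\rho F')^{1/2}$ be the branch on $\overline{\mathbb C}\setminus\Delta_t$ with value $1$ at infinity. The main result is the following. It does not require $cN$ to be an integer.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(a)] Let $0<t_1\leq t_2<t^*$ and let $K\subset\overline{\mathbb C}\setminus\Delta_{t_2}$ be compact. Then, with $\rho,F,g$ taken at $t=n/N$,
\begin{equation}\label{main}
P_{n,N}(z)=\big(\rho F'(z)\big)^{1/2}e^{ng(z)}\big(1+\mathcal O(1/n)\big)\qquad\text{as } n\to\infty,
\end{equation}
uniformly for $z\in K$ and $t_1\leq n/N\leq t_2$.
\item[\rm(b)] Fix $t\in(0,t^*)$ and let $n,N\to\infty$ with $n-Nt$ bounded. Then \eqref{main} holds uniformly on compact subsets of $\overline{\mathbb C}\setminus\Delta_t$. In terms of $\rho,F,g$ taken at the fixed value $t$, it reads
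\begin{equation}\label{mainfixed}
P_{n,N}(z)=\big(\rho F'(z)\big)^{1/2}e^{ng(z)}\big(\rho F(z)e^{-g(z)}\big)^{n-Nt}\big(1+\mathcal O(1/n)\big),
\end{equation}
where the last power has the value $1$ at infinity.
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{main} is \cite[Theorem 2.5]{KKL24}. The steepest descent analysis there is carried out at $t=n/N$, and the function $g$ in that theorem has to be read at this value. If it is frozen at the limiting $t$ while $n\neq Nt$, then the extra factor in \eqref{mainfixed} is needed. The same factor appears for one insertion in \cite{BBLM15}.
\end{remark}

As in \cite{KKL24}, the behavior of the zeros is a consequence.

\begin{theorem}\label{thm:zeros}
Let $n,N\to\infty$ with $n/N\to t\in(0,t^*)$. Then every neighborhood of $\Delta_t$ eventually contains all zeros of $P_{n,N}$, and the normalized zero counting measures converge weakly to $\mu_1$.
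\end{theorem}

\subsection{About the proof and the organisation of the paper}

We keep $N$ and $z$ fixed and let the degree $k$ increase to $n$. Let $\Phi_k$ be the main term in \eqref{main} for degree $k$, and let $U_k=P_k/\Phi_k$. The proof rests on three observations.
\begin{enumerate}
\item The droplet shrinks to the origin as $t\to0$. Hence, if $k/N$ is a small constant, then $z$ is far outside the droplet and $U_k(z)=1+\mathcal O(1/N)$.
\item Near infinity, $\Phi_k$ solves the recurrence for $P_k$ with a relative error $\mathcal O(N^{-2})$. This says that two analytic functions of $z$ vanish, so it stays true inside the droplet. No correction to the recurrence coefficients has to be computed.
\item The characteristic equation of the recurrence is $f(w)=z$, and off $\Delta_t$ the root $F(z)$ is strictly the largest. So errors are not amplified, and $\mathcal O(N)$ steps change $U_k$ by $\mathcal O(1/N)$.
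\end{enumerate}
The last step is a stability argument of Poincar\'e type. Such arguments are well known for recurrences with slowly varying coefficients, see \cite{AT14,CC96,KVA99}, where the behavior of the coefficients is given in advance.

Section \ref{sec:map} contains the properties of $f$. In Section \ref{sec:ext} we prove the exterior asymptotics, and in Section \ref{sec:proofs} we carry out the induction. Apart from Laplace's method and the variational characterization of the minimizer of \eqref{energy}, the only result we quote is H\"ormander's estimate for $\bar\partial$ in one variable.

\section{The conformal map and the droplet}\label{sec:map}

In this section $0<t<t^*$.

\subsection{The dominant root}

The equation $f(w)=z$ is the cubic equation
\begin{equation}\label{cubic}
\rho w^3-zw^2+\rho bw-qz=0 .
\end{equation}
We will use the identity
\begin{equation}\label{diffquot}
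\frac{f(w)-f(\omega)}{w-\omega}=\rho\,\frac{(w\omega)^2-(b-q)w\omega+q(w^2+\omega^2)+bq}{(w^2+q)(\omega^2+q)}.
\end{equation}

\begin{lemma}\label{lem:root}
For $z\in\mathbb C\setminus\Delta_t$, one root $F(z)$ of \eqref{cubic} has strictly larger modulus than the other two. If $|w|>\sqrt b$, then $f(w)\notin\Delta_t$ and $F(f(w))=w$.
\end{lemma}

\begin{proof}
Suppose that two roots $w,\omega$, counted with multiplicity, have equal modulus. Then the numerator in \eqref{diffquot} vanishes. So $v=w\omega$ is not zero, and with $w/\omega=e^{i\theta}$ we get
\[
v^2-(b-q-2q\cos\theta)\,v+bq=0 .
\]
The number in parentheses lies in $[b-3q,b+q]$, and $b-3q>2\sqrt{bq}$ by \eqref{range}. Hence $v$ is real and $q\leq v\leq b$. It follows that
\begin{equation}\label{tie}
\omega=\overline w,\qquad |w|^2\leq b,\qquad z\in\mathbb R .
\end{equation}
This proves the first claim for non-real $z$.

For $z>x_1$ there is exactly one root $w$ in $[w_1,\infty)$, and it is simple. If the other two are real, they lie in $(0,w_1)$, since $f$ preserves the sign on $\mathbb R$. Otherwise they are conjugate, and their product is $qz/(\rho w)=q(w^2+b)/(w^2+q)$. This is less than $w^2$ because $w^4>bq$. The case $z<-x_1$ follows since $f$ is odd.

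Now let $|w|>\sqrt b$ and $z=f(w)$. By \eqref{tie} no other root has modulus $|w|$. The root $w$ is the largest one when it is near infinity, and by continuity it is the largest on the whole connected set $|w|>\sqrt b$. If $z$ is real, then $\overline w$ is a root too. So $w$ is real with $|w|>w_1$, and $|z|>x_1$.
\end{proof}

Being a simple root, $F$ is analytic in $z$ and smooth in $(z,t)$. It has no zeros, $F'=1/f'(F)$ has no zeros, and $\rho F(z)=z+\mathcal O(1/z)$ at infinity. The lemma also shows that $f$ is conformal on $|w|>\sqrt b$. We define
\[
\Omega_t=\mathbb C\setminus f(\{|w|>1\}),
\]
and we show below that this is the droplet. It is bounded by an analytic Jordan curve, it has $\Delta_t$ in its interior, and it does not contain $\pm ia=f(\pm i/\sqrt q)$. The first formula in \eqref{fdef} gives $|f(w)|\leq2a\sqrt q\,|w|$ for $|w|\geq1$. Therefore
\begin{equation}\label{far}
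|z|\geq4a\sqrt q\quad\Longrightarrow\quad z\notin\Omega_t\ \text{ and }\ |F(z)|\geq2 .
\end{equation}

\subsection{\texorpdfstring{The function $g$ and monotonicity in $t$}{The function g and monotonicity in t}}

The Schwarz function $S(z)=f(1/F(z))$ equals $\bar z$ on $\partial\Omega_t$. Its only singularities in $\mathbb C\setminus\Delta_t$ are simple poles at $\pm ia$. By \eqref{fdef} and \eqref{ut}, the residues are
\[
f'\Big(\frac{\pm i}{\sqrt q}\Big)\operatorname*{Res}_{w=\pm i/\sqrt q}f(1/w)
=a\sqrt q\,\Big(1+\frac{2uq}{1-q^2}\Big)\cdot\frac{au(1-q^2)}{2\sqrt q}=c,
\]
and $zS(z)\to\rho^2b/q=a^2(1+uq)(u+q)=t+2c$ as $z\to\infty$. We can therefore define $g$ by
\begin{equation}\label{gdef}
t\,g'(z)=S(z)-\frac{2cz}{z^2+a^2},\qquad g(z)=\log z+o(1)\quad\text{as } z\to\infty,
\end{equation}
and $g(z)-\log z$ is analytic and single valued on $\overline{\mathbb C}\setminus\Delta_t$. \emph{From now on $g$ denotes this function.} We prove Theorem \ref{thm:main} for it, and we deduce in Section \ref{sec:zeros} that it has the form \eqref{gmu}.

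\begin{lemma}\label{lem:time}
We have $\partial_t(tg)=\log(\rho F)$, and $x_1$ increases with $t$.
\end{lemma}

\begin{proof}
We derive the classical Polubarinova-Galin equation. A dot denotes $\partial_t$. Differentiating $S=f(1/F)$ and $f(F)=z$ at fixed $z$, we find for $|w|\geq1$
\[
wf'(w)\,\dot S(f(w))=wf'(w)\dot f(1/w)+w^{-1}f'(1/w)\dot f(w).
\]
The right-hand side is rational and invariant under $w\mapsto1/w$. Since $\dot S=\partial_t(tg')$, the left-hand side has no poles in $|w|\geq1$ and tends to $1$ at infinity. Hence both sides equal $1$. This gives $\partial_t(tg')=F'/F$, and the first claim follows by comparing at infinity. Taking $w=w_1$ on the right gives $\dot x_1=\dot f(w_1)=w_1/f'(1/w_1)$, which is positive since $1/w_1>w_1$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:droplet} (a)}{Identification of the droplet}}

Put $R=\mathcal V-2t\Re g-\ell$ on $\mathbb C\setminus\Delta_t$. Then $\partial R=\bar z-S$ vanishes on $\partial\Omega_t$, so we can choose the constant $\ell$ such that $R=0$ on $\partial\Omega_t$.

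\begin{lemma}\label{lem:positive}
We have $R>0$ on $\mathbb C\setminus\Omega_t$.
\end{lemma}

\begin{proof}
The function $R$ tends to $+\infty$ at $\pm ia$ and at infinity. If the lemma fails, then $R$ has a local minimum at some $z=f(w)$ with $|w|>1$, and there $S(z)=\bar z$. By \eqref{fdef},
\[
zS(z)=f(w)f(1/w)=\tau(w^2+w^{-2}),\qquad \tau(\xi)=\rho^2\,\frac{1+b^2+b\xi}{1+q^2+q\xi}.
\]
The M\"obius map $\tau$ is real, with determinant $\rho^2(b-q)(1-bq)>0$. Since $zS(z)=|z|^2$ is real, so is $w^2+w^{-2}$. Thus $w$ is real or purely imaginary.

If $w$ is real, then $S(z)=\bar z$ means $f(1/w)=f(w)$. But \eqref{diffquot} is positive for $\omega=1/w$, because $b<1$. If $w$ is imaginary, then $f(w)/w$ and $f'(w)$ are positive. In polar coordinates for $z$ we have $\partial_\theta R=2\Im(zS)$, and so
\[
\partial_\theta^2R=2\Re\big(z(zS)'\big)=4\,\tau'(w^2+w^{-2})\,(w^2-w^{-2})\,\frac{f(w)}{wf'(w)}<0 .
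\]
This is impossible at a minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:droplet} (a)]
It remains to show that $\Omega_t$ is the droplet. Let $\check{\mathcal V}=\mathcal V$ on $\Omega_t$ and $\check{\mathcal V}=2t\Re g+\ell$ elsewhere. This function is $C^1$, so its distributional Laplacian is $4$ on $\Omega_t$ and $0$ outside. In particular it is subharmonic. It equals $2t\log|z|+\ell+o(1)$ at infinity, and Liouville's theorem gives
\begin{equation}\label{obstacle}
\check{\mathcal V}(z)=\frac2\pi\int_{\Omega_t}\log|z-s|\,dA(s)+\ell,\qquad \area(\Omega_t)=\pi t .
\end{equation}
By Lemma \ref{lem:positive} we have $\check{\mathcal V}\leq\mathcal V$, with equality on $\Omega_t$. These are the variational conditions which identify $\pi^{-1}dA|_{\Omega_t}$ as the minimizer of \eqref{energy}, see \cite[Theorem I.3.3]{ST97}.
\end{proof}

\section{Asymptotics far from the droplet}\label{sec:ext}

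With all quantities taken at $t=n/N$, we write
\begin{equation}\label{Phi}
\Phi_n=(\rho F')^{1/2}e^{ng},\qquad U_n=P_n/\Phi_n .
\end{equation}
The function $U_n$ is analytic on $\overline{\mathbb C}\setminus\Delta_t$ and $U_n(\infty)=1$.

\begin{proposition}\label{prop:ext}
There is a function $B(w,t)$, smooth in $(w,t)$, analytic in $|w|>\sqrt b$ and zero at $w=\infty$, such that
\[
U_n(z)=1+N^{-1}B(F(z),t)+\mathcal O(N^{-2})\qquad\text{as } N\to\infty,
\]
uniformly for $t=n/N$ in compact subsets of $(0,t^*)$ and $|z|\geq4a\sqrt q$.
\end{proposition}

This is the two-term case of the expansion of \cite{HW21} for our potential. We include a proof, since a short one is available here. The scheme of cutting off an almost orthogonal function and correcting it with a $\bar\partial$ estimate comes from \cite{HW21}, and polarization is used for a similar purpose in \cite{H24}. We obtain the almost orthogonality from one shift of contour.

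In this section $t$ stays in a compact subset of $(0,t^*)$, and all constants are uniform in $t$. The unit circle is denoted by $\mathbb T$.

\subsection{Almost orthogonality}

We multiply the inner product \eqref{inner} by the constant $\rho^{-1}\sqrt Ne^{N\ell}$, which does not affect $P_n$. Under $z=f(w)$, the measure of orthogonality times $|\Phi_n|^2$ then becomes
\[
dm(w)=\sqrt N\,|f'(w)|\,e^{-NR(f(w))}\,dA(w),\qquad |w|>\sqrt b .
\]
For $|w|$ and $v$ close to $1$ we define the analytic function
\[
\Theta(w,v)=\frac1w\int_1^v\big(f(w)-f(w/s)\big)f'(s/w)\,ds .
\]
Then $R(f(w))=\Theta(w,|w|^2)$. Indeed, both sides have $\bar\partial$-derivative $(f(w)-f(1/\overline w))f'(\overline w)$, so their difference is analytic, and it vanishes on $\mathbb T$. Moreover
\[
\Theta(w,v)=\tfrac12f'(w)f'(1/w)(v-1)^2+\mathcal O\big(|v-1|^3\big),
\]
and $f'(w)f'(1/w)=|f'(w)|^2>0$ on $\mathbb T$. We fix $\delta,\eta>0$ so small that $1-\delta>\sqrt b$ and
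\begin{equation}\label{ReTheta}
\Re\Theta(w,v)\geq\eta(v-1)^2\qquad\text{for } w\in\mathcal A,\quad v\in[1-\delta,1+\delta],
\end{equation}
where $\mathcal A=\{1-\delta\leq|w|^2\leq1+\delta\}$.

\begin{lemma}\label{lem:almost}
There is a function $B$, with the regularity stated in Proposition \ref{prop:ext} and zero at infinity, such that the following hold for large $N$ and for every $\phi$ that is analytic in $|w|>\sqrt b$ and at infinity.
\begin{enumerate}
\item[\rm(a)] $\displaystyle\|\phi\|_{L^2(\mathbb T)}^2\leq C\int_{1-N^{-1/2}<|w|<1}|\phi|^2\,dm$.
\item[\rm(b)] If $\phi(\infty)=0$, then $\displaystyle\Big|\int_{\mathcal A}\phi\,\overline{(1+B/N)}\,dm\Big|\leq CN^{-2}\|\phi\|_{L^2(\mathbb T)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On this annulus $NR\circ f$ is bounded, so the density of $m$ is at least a constant times $\sqrt N$. The mean of $|\phi|^2$ over $|w|=r$ is non-increasing in $r$, and (a) follows.

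(b) Let $\psi$ be analytic in $|w|>\sqrt b$. We write $\int_{\mathcal A}\phi\overline\psi\,dm$ as an integral over the circles $|w|^2=v$, using $dA=\frac12\,dv\,\frac{dw}{iw}$. On such a circle $\overline w=v/w$, and the integrand is
\[
\sqrt N\,\phi(w)\,\overline{\psi(v/\overline w)}\,f'(w)^{1/2}f'(v/w)^{1/2}\,e^{-N\Theta(w,v)} .
\]
This is analytic in $w$ between that circle and $\mathbb T$, since all arguments of $\phi$, $\psi$ and $f$ involved have modulus at least $1-\delta$. We move each circle to $\mathbb T$ and obtain the exact identity
\begin{equation}\label{shift}
\int_{\mathcal A}\phi\,\overline\psi\,dm=\sqrt{\frac\pi2}\int_{\mathbb T}\phi(w)\,J\psi(w)\,|dw|,
\end{equation}
where
\[
J\psi(w)=\sqrt{\frac N{2\pi}}\int_{1-\delta}^{1+\delta}\overline{\psi(vw)}\,f'(w)^{1/2}f'(v/w)^{1/2}e^{-N\Theta(w,v)}\,dv .
\]
By \eqref{ReTheta}, Laplace's method applies at $v=1$. It gives, uniformly on $\mathbb T$,
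\[
J\psi=\overline\psi+\mathcal O(N^{-1}),\qquad J1=1+N^{-1}\lambda+\mathcal O(N^{-2}).
\]
Here $\lambda$ is the usual first correction,
\[
\lambda=\frac{A_2}{2\Theta_2}-\frac{4A_1\Theta_3+\Theta_4}{8\Theta_2^2}+\frac{5\Theta_3^2}{24\Theta_2^3},
\]
where $\Theta_j$ and $A_j$ are the $j$th derivatives at $v=1$ of $\Theta(w,v)$ and of $f'(v/w)^{1/2}f'(1/w)^{-1/2}$. We only need to know that $\lambda$ is analytic in $\sqrt b<|w|<1/\sqrt b$ and smooth in $(w,t)$. This holds since $\Theta_2=f'(w)f'(1/w)$ has no zeros there.

Let $\sum_j\lambda_jw^j$ be the Laurent series of $\lambda$, and put $B=-\sum_{j\geq1}\overline{\lambda_j}\,w^{-j}$. By Cauchy's formula $B$ has the required regularity. On $\mathbb T$ we get
\[
J(1+B/N)=1+N^{-1}\sum_{j\leq0}\lambda_jw^j+\mathcal O(N^{-2}).
\]
If $\phi(\infty)=0$, then $\int_{\mathbb T}\phi\,w^j|dw|=0$ for all $j\leq0$. So only the error term contributes to \eqref{shift}.
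\end{proof}

\subsection{\texorpdfstring{Proof of Proposition \ref{prop:ext}}{Proof of the exterior asymptotics}}

We use the following case of H\"ormander's theorem \cite[Theorem 4.4.2]{Ho90}. If $\varphi$ is subharmonic on $\mathbb C$ and $\int|G|^2e^{-\varphi}dA<\infty$, then $\bar\partial h=G$ has a solution with
\begin{equation}\label{hormander}
\int_{\mathbb C}\frac{|h|^2e^{-\varphi}}{(1+|z|^2)^2}\,dA\leq\int_{\mathbb C}|G|^2e^{-\varphi}\,dA .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Let $\chi(w)$ be smooth, equal to $0$ for $|w|^2\leq1-\delta$ and to $1$ for $|w|^2\geq1-\delta/2$. We define a smooth function $\Psi$ on $\mathbb C$ by
\[
\Psi(z)=\chi(w)\,\big(1+B(w,t)/N\big)\,\Phi_n(z)\qquad\text{for } z=f(w),\quad |w|>\sqrt b,
\]
and $\Psi=0$ elsewhere. Consider the set
\[
\mathcal E=\{1-\delta\leq|w|^2\leq1-\delta/2\}\cup\{|w|^2\geq1+\delta\}.
\]
By \eqref{ReTheta}, Lemma \ref{lem:positive} and the growth of $\mathcal V$, the function $R(f(w))/|w|^2$ has a positive lower bound on $\mathcal E$. Hence $m(\mathcal E)$ is exponentially small in $N$.

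Let $p$ be a polynomial of degree less than $n$. Then $\phi=(p/\Phi_n)\circ f$ vanishes at infinity and $\int|\phi|^2dm\leq\|p\|^2$. The inner product $\langle p,\Psi\rangle$ differs from the integral in Lemma \ref{lem:almost} (b) by at most $C\,m(\mathcal E)^{1/2}\|p\|$. The two parts of that lemma therefore give
\begin{equation}\label{almost}
|\langle p,\Psi\rangle|\leq CN^{-2}\|p\|,\qquad \deg p<n .
\end{equation}

Next we apply \eqref{hormander} with $\varphi=N\check{\mathcal V}$ and $G=\bar\partial\Psi$. The function $G$ is supported in $\Omega_t\cap f(\mathcal E)$, where $\check{\mathcal V}=\mathcal V$, and $|G|\leq C|\Phi_n|$. Since $\mathcal V-\check{\mathcal V}$ is non-negative and grows quadratically, we have $e^{-N\mathcal V}\leq C(1+|z|^2)^{-2}e^{-N\check{\mathcal V}}$ for $N\geq1$. So $\|h\|^2\leq C\,m(\mathcal E)$.

The function $\Psi-h$ is entire. Because $N\check{\mathcal V}=2n\log|z|+\mathcal O(1)$ and $\Psi=\mathcal O(z^n)$ as $z\to\infty$, it is square integrable against $(1+|z|^2)^{-n-2}$. It is thus a polynomial of degree at most $n$, say
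\[
\Psi-h=\kappa P_n+p,\qquad\kappa\in\mathbb C,\quad\deg p<n .
\]
Then $\|p\|^2=\langle p,\Psi-h\rangle\leq CN^{-2}\|p\|$ by \eqref{almost}. Hence $\|\kappa P_n-\Psi\|=\mathcal O(N^{-2})$.

Finally we apply Lemma \ref{lem:almost} (a) to $\phi=\kappa\,U_n\circ f-1-B/N$, and we get $\|\phi\|_{L^2(\mathbb T)}=\mathcal O(N^{-2})$. By Cauchy's formula, $\phi=\mathcal O(N^{-2})$ uniformly for $|w|\geq2$. At infinity this says that $\kappa=1+\mathcal O(N^{-2})$. The proposition follows from \eqref{far}.
\end{proof}

\section{\texorpdfstring{Proofs of Theorems \ref{thm:main}, \ref{thm:droplet} (b) and \ref{thm:zeros}}{Proofs of the theorems}}\label{sec:proofs}

\subsection{\texorpdfstring{The recurrence for $U_k$}{The normalized recurrence}}

Fix $0<t_0<t_2<t^*$ and put $D=\mathbb C\setminus\Delta_{t_2}$. By Lemma \ref{lem:time} and the continuity of $x_1$, a compact subset of $D$ avoids $\Delta_t$ for all $t$ up to and slightly beyond $t_2$.

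\begin{definition}
A quantity $X$ depending on $k$ and $N$ \emph{has an expansion} if
\[
X=X^0(k/N)+N^{-1}X^1(k/N)+\mathcal O(N^{-2})
\]
uniformly for $k/N\in[t_0,t_2]$, with continuous functions $X^0,X^1$ that do not depend on $N$. If $X$ also depends on $z$ in a domain, we require that $X^0,X^1$ are jointly continuous and analytic in $z$, and that the error is locally uniform in $z$.
\end{definition}

This property is preserved by sums and products, and by quotients when the leading term of the denominator has no zeros. Put $\zeta=\rho F$. We write the exponent in $\Phi_k$ as $N\cdot tg$ and apply Taylor's formula in $t$. By Lemma \ref{lem:time}, for every fixed $j\in\mathbb Z$,
\begin{equation}\label{ratio}
\Phi_{k+j}/\Phi_k\ \text{ has an expansion on $D$ with leading term }\zeta^j .
\end{equation}
Since $B(F(z),t)$ is smooth in $t$, Proposition \ref{prop:ext} gives
\begin{equation}\label{slow}
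U_{k+j}/U_k=1+\mathcal O(N^{-2})\qquad\text{for }|z|>4a .
\end{equation}

\begin{lemma}\label{lem:rec}
For large $N$ and $k/N\in[t_0,t_2]$ we have
\begin{equation}\label{recU}
U_{k+1}=r_0U_k+r_1U_{k-1}+r_2U_{k-2},
\end{equation}
with coefficients $r_0,r_1,r_2$ that have expansions on $D$ and satisfy the following.
\begin{enumerate}
\item[\rm(a)] The zeros of $x^3-r_0^0x^2-r_1^0x-r_2^0$ are the roots of \eqref{cubic} divided by $F(z)$.
\item[\rm(b)] $E_k:=r_0+r_1+r_2-1=\mathcal O(N^{-2})$, locally uniformly on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $\zeta$, equation \eqref{cubic} reads
\begin{equation}\label{cubiczeta}
z-\zeta=\rho^2b\,\zeta^{-1}-\rho^2q\,z\zeta^{-2}.
\end{equation}
With $\sigma=\rho^2(b-q)>0$ it follows that, at infinity,
\[
\zeta^{-1}=z^{-1}+\sigma z^{-3}+\cdots,\qquad z\zeta^{-2}=z^{-1}+2\sigma z^{-3}+\cdots .
\]
By \eqref{ratio} and \eqref{slow}, $P_{k+j}/P_k$ has an expansion on $|z|>4a$ with leading term $\zeta^j$. Each of its Laurent coefficients then has an expansion too. In particular, the coefficients of $z^{-1}$ and $z^{-3}$ in $P_{k-1}/P_k$ and $zP_{k-2}/P_k$ form a matrix with determinant $\sigma+\mathcal O(1/N)$. So $P_{k-1}$ and $zP_{k-2}$ are linearly independent for large $N$, and Lemma \ref{lem:dependent} yields constants $\beta_k,\gamma_k$ with
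\begin{equation}\label{recP}
zP_k-P_{k+1}=\beta_kP_{k-1}-\gamma_k\,zP_{k-2}.
\end{equation}
We divide by $P_k$ and compare the coefficients of $z^{-1}$ and $z^{-3}$. Cramer's rule shows that $\beta_k$ and $\gamma_k$ have expansions, and by \eqref{cubiczeta} their leading terms are $\rho^2b$ and $\rho^2q$.

Dividing \eqref{recP} by $\Phi_{k+1}$ we obtain \eqref{recU} with
\[
r_0=\frac{z\Phi_k}{\Phi_{k+1}},\qquad r_1=-\frac{\beta_k\Phi_{k-1}}{\Phi_{k+1}},\qquad r_2=\frac{\gamma_kz\Phi_{k-2}}{\Phi_{k+1}} .
\]
By \eqref{ratio} these have expansions on all of $D$, with leading terms $z/\zeta$, $-\rho^2b/\zeta^2$ and $\rho^2qz/\zeta^3$. Substituting $w=xF(z)$ in \eqref{cubic} gives (a).

For $|z|>4a$, we divide \eqref{recU} by $U_k$ and use \eqref{slow} to find $E_k=\mathcal O(N^{-2})$. Letting $k\to\infty$ with $N=k/t$, we see that both coefficients $E^0(z,t)$ and $E^1(z,t)$ in the expansion of $E_k$ vanish for $|z|>4a$ and every $t\in[t_0,t_2]$. They are analytic on the connected set $D$, so they vanish on $D$. This proves (b).
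\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:main}}{Proof of the main theorem}}

\begin{proof}
(a) We have to show that $U_n=1+\mathcal O(1/N)$ on $K$. Proposition \ref{prop:ext} covers $|z|\geq4a$, so we may assume that $K$ is a compact subset of $D$. Since $0\notin K$, we can use \eqref{range} to choose $t_0\in(0,t_1)$ with $|z|>4a\sqrt{q(t_0)}$ on $K$. Put $k_0=\lceil Nt_0\rceil$ and
\[
Y_k=\begin{pmatrix}U_k-U_{k-1}\\U_{k-1}-U_{k-2}\end{pmatrix}.
\]
All estimates below are uniform for $z\in K$ and $k_0\leq k\leq Nt_2$. Proposition \ref{prop:ext} applies on $K$ to the degrees $k_0-2$, $k_0-1$ and $k_0$, and it gives
\begin{equation}\label{start}
U_{k_0}=1+\mathcal O(N^{-1}),\qquad Y_{k_0}=\mathcal O(N^{-2}).
\end{equation}
The recurrence \eqref{recU} can be written as
\begin{equation}\label{recY}
Y_{k+1}=M_kY_k+\begin{pmatrix}E_kU_k\\0\end{pmatrix},\qquad
M_k=\begin{pmatrix}-r_1-r_2&-r_2\\1&0\end{pmatrix}.
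\end{equation}
Here $M_k=M^0(z,k/N)+\mathcal O(1/N)$. Since $r_0^0+r_1^0+r_2^0=1$, the characteristic polynomial of $M^0$ times $x-1$ is the cubic in Lemma \ref{lem:rec} (a). So the eigenvalues of $M^0$ are the two smaller roots of \eqref{cubic} divided by the largest one. By Lemma \ref{lem:root} and compactness, their moduli are at most some $\theta\in(0,1)$ on $K\times[t_0,t_2]$.

Unitary triangularization gives $\|(M^0)^L\|\leq\theta^L+CL\theta^{L-1}$. We fix $L$ so that this is at most $1/4$. As $M^0$ is uniformly continuous, every product of $L$ consecutive matrices $M_k$ has norm at most $1/2$ when $N$ is large. Hence
\[
\|M_{k-1}\cdots M_j\|\leq C\,2^{-(k-j)/L},\qquad k_0\leq j<k .
\]
We iterate \eqref{recY} and sum a geometric series. With \eqref{start} and Lemma \ref{lem:rec} (b), this yields
\[
\|Y_k\|\leq CN^{-2}\Big(1+\max_{k_0\leq j<k}|U_j|\Big),\qquad k>k_0 .
\]
Thus, if $|U_j|\leq2$ for $k_0\leq j<k$, then
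\[
|U_k-1|\leq|U_{k_0}-1|+\sum_{j=k_0+1}^k\|Y_j\|\leq\frac{C'}N,
\]
with $C'$ independent of $k$ and $N$. For $N\geq C'$ this gives $|U_k|\leq2$. By induction the estimate holds for all $k_0\leq k\leq Nt_2$, and in particular for $k=n$.

(b) A compact subset of $\overline{\mathbb C}\setminus\Delta_t$ avoids $\Delta_{t_2}$ for some $t_2\in(t,t^*)$, so part (a) applies to it. By Lemma \ref{lem:time} and Taylor's formula, the exponent in \eqref{main} equals
\[
Nt\,g+(n-Nt)\log(\rho F)+\mathcal O(1/N),
\]
where $\rho,F,g$ are now taken at $t$. The prefactor changes by a factor $1+\mathcal O(1/N)$. This is \eqref{mainfixed}.
\end{proof}

\subsection{\texorpdfstring{Proofs of Theorems \ref{thm:droplet} (b) and \ref{thm:zeros}}{The mother body and the zeros}}\label{sec:zeros}

\begin{proof}
Let $n/N\to t$. We have proved \eqref{main} with $g$ defined by \eqref{gdef}. Since $\Phi_n$ has no zeros, all zeros of $P_n$ approach $\Delta_t$, and $P_n'/(nP_n)\to g'$ on $\mathbb C\setminus\Delta_t$. So every weak limit point of the normalized zero counting measures is a probability measure on $\Delta_t$ with Cauchy transform $g'$. A measure on $\Delta_t$ is determined by its Cauchy transform near infinity. Hence the counting measures converge to a probability measure $\mu_1$, and \eqref{gmu} holds.

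Applying $\partial$ to \eqref{obstacle} outside $\Omega_t$ gives \eqref{motherbody}, and this identity determines $\mu_1$ for the reason just given. Finally, $S'=-f'(1/F)F'/F^2$ is unbounded as $z$ decreases to $x_1$. So $g'$ does not extend analytically to $x_1$, nor by symmetry to $-x_1$, and these points are in the support of $\mu_1$.
\end{proof}

\section{Conclusion and further work}

The passage from the exterior of the droplet to the mother body used a recurrence of finite order, the dominance of one characteristic root, and the fact that the droplets shrink to a point. The auxiliary second measure of \cite{KKL24} was not needed, and we have not constructed it.

Our argument gives no asymptotics on $\Delta_t$ itself, where two roots have equal modulus. There the Riemann-Hilbert method yields more information. For $t>t^*$, Lemma \ref{lem:dependent} still holds but Lemma \ref{lem:root} fails. It would be interesting to know whether the recurrence can also locate the complex arcs of the mother body that are described in \cite{KKL24} for that phase.

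\end{document}
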